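\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\newtheorem*{thmC}{Theorem C}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\e}{\varepsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\He}{\mathbb{H}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\topic}[1]{\medskip\noindent\textbf{#1.}}
\newcommand{\step}[1]{\smallskip\noindent\textit{#1.}}

\begin{document}

\title{A short proof of the stability of isometries\\ in the Heisenberg group%
\footnote{MSC 53C17, 22E30, 30L10; keywords: Heisenberg group, control
distance, biLipschitz maps, geometric rigidity.}}
\author{Claude}
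\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Arcozzi and Morbidelli that a
$(1+\e)$-biLipschitz map of the Heisenberg group is close to an isometry on
every ball. The proof yields the optimal orders, $\sqrt\e$ for the map and $\e$
for its Pansu derivative. Its main step is a comparison of three points, which
shows that vertical lines are almost preserved.
\end{abstract}

\section{Introduction}

A deformation of Euclidean space which almost preserves distances is almost a
rigid motion. John \cite{J} made this principle quantitative in 1961: if
$f:\R^n\to\R^n$ is $(1+\e)$-biLipschitz, with $\e$ small, then for every ball
$B$ of radius $R$ there is an isometry $T$ such that
\begin{equation}\label{john}
\sup_B|f-T|\le C_n\e R,\qquad
\frac1{\mathcal L(B)}\int_B|f'-T'|\le C_n\e ,
\end{equation}
where $\mathcal L$ is Lebesgue measure. For later developments see
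\cite{Ko,R,ATV,FJM}.

Our subject is the analogue of \eqref{john} in the Heisenberg group
$\He=\C\times\R$ with its control distance $d$; the definitions are recalled in
Section \ref{prelim}. This analogue was proved by Arcozzi and Morbidelli
\cite[Theorems D and E]{AM}, with $\e^{1/2^{11}}$ and $\e^{1/2^{12}}$ in place
of $\e$. They locate in turn the images of a horizontal line, of a horizontal
plane, of the $t$-axis and of a general point, through a detailed study of the
shape of metric spheres. Isangulova and Vodopyanov \cite{IV} obtained the
optimal orders $\sqrt\e$ and $\e$ in the groups $\He^n$, $n>1$, by linearizing
the strain tensor and applying coercive estimates to the resulting differential
operator. The optimal orders in the first Heisenberg group are due to
Isangulova \cite{I1}; see also the Korn inequalities in \cite{I2}. The results
of \cite{IV,I1} hold on John domains. Here, as in \cite{AM}, we consider maps
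defined on the whole group, and our contribution is a simpler proof.

We begin with vertical lines, the fibres of the projection $\Pi(z;t)=z$. A
biLipschitz map need not send them to vertical lines \cite{X}, but the failure
is at most linear in $\e$.

\begin{thmA}[biLipschitz image of a vertical line]
Let $f:\He\to\He$ be $K$-biLipschitz. If $\Pi P=\Pi Q$, then
\[
|\Pi f(P)-\Pi f(Q)|\le\tfrac12\,(K^7-K^{-1})\,d(P,Q).
\]
\end{thmA}

The reason is the following. A minimizing geodesic from $P$ to $Q$ can always be
prolonged by the length $|\Pi P-\Pi Q|$, so that beyond $Q$ the distance from
$P$ grows at unit rate. If $P$ and $Q$ lie on a vertical line, however, a step of
length $r$ from $Q$ increases $d(P,\cdot)^2$ by at most $r^2$. We apply the
first fact in the target of $f$ and the second in its domain.

Theorem A reduces the stability problem to plane geometry. For $A\in O(2)$ write
$T_A(z;t)=(Az;(\det A)t)$; this is an isometry of $\He$.

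\begin{thmB}[pointwise approximation]
There is an absolute constant $C$ with the following property. Let
$0\le\e\le1$, let $f:\He\to\He$ be $(1+\e)$-biLipschitz, and let $P_0\in\He$,
$R>0$. Then there is $A\in O(2)$ such that the isometry
$T(P)=f(P_0)\cdot T_A(P_0^{-1}\cdot P)$ satisfies
\begin{equation}\label{pointwise}
d(f(P),T(P))\le C\sqrt\e\,R\qquad\text{whenever } d(P,P_0)\le R .
\end{equation}
More precisely, for such $P$,
\begin{equation}\label{components}
T(P)^{-1}\cdot f(P)=(u;p)\quad\text{with}\quad
|u|\le C\e R,\quad |p|\le C\e R^2 .
\end{equation}
\end{thmB}

\begin{thmC}[approximation of derivatives]
In Theorem B the matrix $A$ can be chosen so that, in addition, the Pansu
Jacobian matrix $Jf$ satisfies
\begin{equation}\label{derivative}
\Big(\frac1{\mathcal L(B(P_0,R))}\int_{B(P_0,R)}\|Jf-A\|^2\Big)^{1/2}\le C\e .
\end{equation}
\end{thmC}

Theorem B contains \cite[Theorem D]{AM}, and by H\"older's inequality Theorem C
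contains \cite[Theorem E]{AM}. The proof of Theorem B quotes two classical
results: the description of geodesics as lifts of segments and circular arcs,
and invariance of domain, which serves only to show that $f$ is onto. Theorem C
also uses Pansu's differentiability theorem and, for the optimal exponent, the
area formula.

Several ingredients have earlier sources. The idea of exploiting the points
where geodesics stop minimizing appears in \cite[Sections 2 and 3]{AM}, where it
is applied to quasigeodesics. The formula for $\partial_t d^2$ behind Lemma
\ref{pyth} is known; compare Ambrosio and Rigot \cite{AR}. Polarization is the
standard tool for Euclidean near-isometries. The first step in the proof of
Theorem C is a form of John's trace argument, which is also used in
\cite[Section 6]{AM}, and the second adapts the familiar Euclidean use of the
Jacobian determinant as a null Lagrangian. We have not found the three-point
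proof of Theorem A, or the deduction of Theorem B from it, in the literature.

Section \ref{prelim} contains the background and two lemmata on geodesics.
Theorems A, B and C are proved in Sections \ref{vertical}, \ref{point} and
\ref{deriv}. In Section \ref{examples} we check that the exponents are optimal
and recover the remaining theorems stated in the introduction of \cite{AM}.

\section{Preliminary facts}\label{prelim}

\noindent\textbf{Notation.}
We identify $\C$ with $\R^2$, write $z=x+iy$, and denote by
$\langle\cdot,\cdot\rangle$ the Euclidean scalar product. Matrices carry the
Hilbert--Schmidt norm $\|\cdot\|$. The letter $C$ denotes absolute constants,
and $O(a)$ is a quantity of size at most $Ca$. Put
\[
\omega(z,w)=2\operatorname{Im}(z\overline w).
\]
This form is real bilinear and antisymmetric, and $|\omega(z,w)|\le2|z||w|$.

\topic{The control distance}
The product in $\He$ is
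\[
(z;t)\cdot(z';t')=(z+z';\,t+t'+\omega(z,z')).
\]
An absolutely continuous curve $(z(s);t(s))$ is \emph{horizontal} if
$\dot t=\omega(z,\dot z)$ a.e., that is, if it is tangent to the span of
$X=\partial_x+2y\partial_t$ and $Y=\partial_y-2x\partial_t$. Its length is the
Euclidean length of its projection $z(s)$. The distance $d(P,Q)$ is the infimum
of the lengths of horizontal curves from $P$ to $Q$. It is left invariant,
complete, and induces the Euclidean topology. Open balls are denoted by
$B(P,R)$, and $d_0(P)=d(0,P)$.

Along a unit speed horizontal curve starting at $0$ we have $|z(s)|\le s$ and
$|\dot t(s)|\le2s$. Hence
\begin{equation}\label{lower}
|z|\le d_0(z;t),\qquad |t|\le d_0(z;t)^2 .
\end{equation}
It follows that \emph{a curve which is $K$-Lipschitz for $d$ is horizontal, with
$|\dot z|\le K$}. Indeed, \eqref{lower} gives $|z(s+h)-z(s)|\le K|h|$ and
\[
\big|t(s+h)-t(s)-\omega\big(z(s),z(s+h)-z(s)\big)\big|\le K^2h^2 .
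\]
Also, $d_0(z;0)=|z|$. Thus, given $P$ and $Q$, the point
$M=P\cdot(\Pi Q-\Pi P;0)$ satisfies
\begin{equation}\label{corner}
\Pi M=\Pi Q,\qquad d(P,M)=|\Pi P-\Pi Q|,\qquad d(M,Q)\le2d(P,Q).
\end{equation}

\topic{Isometries and biLipschitz maps}
Since $\omega(Az,Aw)=(\det A)\,\omega(z,w)$, the maps $T_A$, $A\in O(2)$, are
isometric automorphisms. The dilations $\delta_r(z;t)=(rz;r^2t)$ are
automorphisms which multiply distances by $r$.

A map $f:\He\to\He$ is \emph{$K$-biLipschitz} if
\[
K^{-1}d(P,Q)\le d(f(P),f(Q))\le Kd(P,Q)\qquad\text{for all }P,Q .
\]
Its image is closed by completeness and open by invariance of domain. So $f$ is
onto, and $f^{-1}$ is $K$-biLipschitz too. We always write $f=(\zeta;\tau)$,
where $\zeta=\Pi\circ f$.

\topic{Pansu calculus}
Only Section \ref{deriv} relies on this paragraph. Let $f$ be $K$-biLipschitz.
By Pansu's theorem \cite{P}, for a.e.\ $P$ there is a real $2\times2$ matrix
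$J=Jf(P)$ such that, for all $(z;t)$,
\[
\lim_{r\to0^+}\delta_{1/r}\big(f(P)^{-1}\cdot f(P\cdot\delta_r(z;t))\big)
=(Jz;(\det J)t).
\]
Taking $t=0$, we see that the columns of $J$ are $X\zeta(P)$ and $Y\zeta(P)$,
and that $K^{-1}|z|\le|Jz|\le K|z|$. The area formula \cite{M} states that, for
continuous $\psi$ with compact support,
\begin{equation}\label{area}
\int_{\He}(\psi\circ f)\,(\det Jf)^2=\int_{\He}\psi .
\end{equation}

\topic{Geodesics}
We use the following classical description; see \cite{Gav} or
\cite[Section 2]{HZ}. \emph{A horizontal curve whose projection runs once along
a segment, or at most once around a circle, is length minimizing. Any two points
are joined by such a curve.}

By Green's formula, if such a curve joins $0$ to $(z;t)$, then $|t|$ is four
times the area between its projection and the chord $[0,z]$. A full circle gives
$d_0(0;t)^2=\pi|t|$, and therefore
\begin{equation}\label{upper}
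d_0(z;t)\le|z|+\sqrt{\pi|t|}.
\end{equation}
If $z\ne0$ and $t\ne0$, the projection is an arc of central angle $2\theta$,
with $0<\theta<\pi$, and
\begin{equation}\label{arc}
d_0(z;t)^2=|z|^2\,\frac{\theta^2}{\sin^2\theta},\qquad
|t|=|z|^2\,\frac{\theta-\sin\theta\cos\theta}{\sin^2\theta}.
\end{equation}

\begin{lemma}\label{prolong}
Let $P,Q\in\He$ and $r=|\Pi P-\Pi Q|$. There is $S\in\He$ such that
$d(Q,S)=r$ and $d(P,S)=d(P,Q)+r$.
\end{lemma}

\begin{proof}
If $r=0$, take $S=Q$. Otherwise a minimizing curve from $P$ to $Q$ projects to a
segment, or to a circular arc with chord of length $r$. Prolong the segment or
arc by the length $r$ beyond $\Pi Q$. In the second case the complementary arc
is longer than the chord, so we still go at most once around the circle. The
horizontal lift of the prolonged curve is therefore minimizing, and $S$ is its
endpoint.
\end{proof}

\begin{lemma}\label{pyth}
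If $\Pi P=\Pi Q$, then for every $S\in\He$
\[
d(P,S)^2\le d(P,Q)^2+d(Q,S)^2 .
\]
\end{lemma}

\begin{proof}
Write $P^{-1}\cdot Q=(0;h)$ and $Q^{-1}\cdot S=(z;t)$. The claim reads
$d_0(z;t+h)^2\le\pi|h|+d_0(z;t)^2$, so it is enough to show that the even
continuous function $t\mapsto d_0(z;t)^2$ is $\pi$-Lipschitz. For $z=0$ it
equals $\pi|t|$. For $z\ne0$ and $t>0$, differentiation of \eqref{arc} gives
\[
\frac{dt}{d\theta}=2|z|^2\,\frac{\sin\theta-\theta\cos\theta}{\sin^3\theta}>0,
\qquad
\frac{d(d_0^2)}{d\theta}=\theta\,\frac{dt}{d\theta}.
\]
Hence $\partial_t(d_0^2)=\theta\in(0,\pi)$.
\end{proof}

\section{BiLipschitz image of a vertical line}\label{vertical}

\begin{proof}[Proof of Theorem A]
Put $L=d(P,Q)$, which we may assume positive, and $r=|\zeta(P)-\zeta(Q)|$. By
\eqref{lower}, $r\le KL$. Apply Lemma \ref{prolong} to $f(P)$ and $f(Q)$. Since
$f$ is onto, we obtain a point $S$ with
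\[
d(f(Q),f(S))=r,\qquad d(f(P),f(S))\ge K^{-1}L+r .
\]
In particular $d(Q,S)\le Kr$, and Lemma \ref{pyth} gives
\[
(K^{-1}L+r)^2\le K^2d(P,S)^2\le K^2L^2+K^4r^2 .
\]
Expanding the square and using $r\le KL$, we get
\[
2K^{-1}Lr\le(K^2-K^{-2})L^2+(K^4-1)r^2\le(K^6-K^{-2})L^2 .\qedhere
\]
\end{proof}

\begin{corollary}\label{projection}
If $f$ is $(1+\e)$-biLipschitz and $0\le\e\le1$, then for all $P,Q\in\He$
\[
\big|\,|\zeta(P)-\zeta(Q)|-|\Pi P-\Pi Q|\,\big|\le C\e\,d(P,Q).
\]
\end{corollary}

\begin{proof}
Let $M$ be as in \eqref{corner}. We use the Lipschitz bound for the pair $P,M$
and Theorem A for the pair $M,Q$:
\[
|\zeta(P)-\zeta(Q)|\le(1+\e)\,d(P,M)+C\e\,d(M,Q)
\le|\Pi P-\Pi Q|+C\e\,d(P,Q).
\]
The opposite inequality is the same estimate for $f^{-1}$ at the points $f(P)$
and $f(Q)$.
\end{proof}

\section{Pointwise approximation}\label{point}

\begin{proof}[Proof of Theorem B]
By \eqref{upper}, it suffices to prove \eqref{components}. Composing $f$ on both
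sides with left translations and dilations, we may assume $P_0=f(P_0)=0$ and
$R=1$. Let $D$ be the closed unit ball.

\step{Step 1. The horizontal component}
For $P,Q\in D$, apply Corollary \ref{projection} to the three pairs formed from
$0,P,Q$. The identity $2\langle a,b\rangle=|a|^2+|b|^2-|a-b|^2$ gives
\[
\langle\zeta(P),\zeta(Q)\rangle=\langle\Pi P,\Pi Q\rangle+O(\e).
\]
Let $N$ be the matrix with columns $\zeta(1;0)$ and $\zeta(i;0)$. Choosing
$Q=(1;0)$ and $Q=(i;0)$, we find
\[
N^{\top}\zeta(P)=\Pi P+O(\e)\quad\text{on }D,
\qquad\text{in particular}\qquad N^{\top}N=I+O(\e).
\]
Take a polar decomposition $N=A(N^\top N)^{1/2}$ with $A\in O(2)$. Since
$|\sqrt\mu-1|\le|\mu-1|$ for $\mu\ge0$, we have $N=A+O(\e)$. As $|\zeta|\le2$ on
$D$, it follows that $A^{-1}\zeta(P)=\Pi P+O(\e)$ there.

Replace $f$ by $T_A^{-1}\circ f$, so that $T$ becomes the identity. For
$P=(z;t)\in\He$ define
\[
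(u(P);p(P))=P^{-1}\cdot f(P),\qquad\text{that is,}\qquad
u=\zeta-z,\quad p=\tau-t-\omega(z,\zeta).
\]
We have proved that $|u|\le C\e$ on $D$.

\step{Step 2. The vertical component}
Let $\gamma=(z;t)$ be any unit speed horizontal curve. Then
$f\circ\gamma=(\zeta;\tau)$ is $2$-Lipschitz, hence horizontal with
$|\dot\zeta|\le2$. Therefore $p\circ\gamma$ is locally Lipschitz and, almost
everywhere,
\begin{equation}\label{pdot}
\dot p=\omega(\zeta,\dot\zeta)-\omega(z,\dot z)-\omega(\dot z,\zeta)
-\omega(z,\dot\zeta)=\omega(u,\dot z+\dot\zeta).
\end{equation}
Thus $|\dot p|\le6|u|$. Given $P\in D$, let $\gamma$ be a minimizing curve from
$0$ to $P$. It stays in $D$ and has length at most $1$. Since $p(0)=0$, we
conclude that $|p(P)|\le C\e$.
\end{proof}

\section{Approximation of derivatives}\label{deriv}

\begin{proof}[Proof of Theorem C]
Choose $A$ by applying Theorem B with radius $4R$; then \eqref{pointwise} and
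\eqref{components} hold for the radius $R$, with a larger $C$. Normalizing as
before, we may assume $P_0=f(P_0)=0$, $R=1$, $A=I$, and
\begin{equation}\label{small}
|u|+|p|\le C\e\qquad\text{on }B(0,4).
\end{equation}
Write $u=u_1+iu_2$, $J=Jf$ and $\lambda=\det J$. The columns of $J-I$ are $Xu$
and $Yu$.

Fix once and for all a smooth $\varphi\ge0$, supported in $B(0,2)$ and equal to
$1$ on $B(0,1)$. Put $\psi=\varphi^2$ and
\[
E^2=\int\psi\,\|J-I\|^2,\qquad \Lambda=\int(u_1X\psi+u_2Y\psi).
\]
We must show that $E\le C\e$. We may integrate by parts with $u$ and $p$. Indeed,
they are continuous, and along the integral lines of $X$ and $Y$ they are
locally Lipschitz, with locally bounded derivatives. Moreover, the
parametrization $(s,y,t)\mapsto(s,y,t+2ys)$ by integral lines of $X$ preserves
volume, and so does its analogue for $Y$.

\step{Step 1. The trace argument}
The singular values $\sigma_1,\sigma_2$ of $J$ are $1+O(\e)$. Since
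$\|J\|^2=\sigma_1^2+\sigma_2^2$ and $\lambda^2=\sigma_1^2\sigma_2^2$,
\[
\|J-I\|^2=\lambda^2-1-2\tr(J-I)-(\sigma_1^2-1)(\sigma_2^2-1).
\]
Multiply by $\psi$ and integrate $\tr(J-I)=Xu_1+Yu_2$ by parts:
\begin{equation}\label{trace}
E^2=\int\psi\,(\lambda^2-1)+2\Lambda+O(\e^2).
\end{equation}
The first two terms on the right are $O(\e)$, so $E\le C\sqrt\e$. This already
proves \cite[Theorem E]{AM}. To reach the optimal exponent we show that these
two terms cancel to first order.

\step{Step 2. The cancellation}
Both $\psi$ and $\psi\circ f$ vanish outside $B(0,4)$. The Euclidean difference
$f(P)-P=P\cdot(u;p)-P$ is the vector $u_1X+u_2Y+p\,\partial_t$ at $P$. Hence, by
\eqref{small} and Taylor's formula,
\[
\psi\circ f-\psi=u_1X\psi+u_2Y\psi+p\,\partial_t\psi+O(\e^2)
\qquad\text{on }B(0,4).
\]
By the area formula \eqref{area}, and since $\lambda^2=1+O(\e)$,
\begin{equation}\label{volume}
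\int\psi\,(\lambda^2-1)=\int(\psi-\psi\circ f)\,\lambda^2
=-\Lambda-\int p\,\partial_t\psi+O(\e^2).
\end{equation}
On the integral lines of $X$ and $Y$, formula \eqref{pdot} gives, a.e.\ in
$B(0,4)$,
\begin{align*}
Xp&=\omega(u,2+Xu)=4u_2+O(\e\|J-I\|),\\
Yp&=\omega(u,2i+Yu)=-4u_1+O(\e\|J-I\|).
\end{align*}
Now $\partial_t=-\frac14(XY-YX)$ and $|X\psi|+|Y\psi|\le C\varphi$. Integration
by parts and the Cauchy--Schwarz inequality therefore yield
\begin{equation}\label{commutator}
\int p\,\partial_t\psi=\frac14\int(Xp\,Y\psi-Yp\,X\psi)=\Lambda+O(\e E).
\end{equation}
When \eqref{volume} and \eqref{commutator} are inserted in \eqref{trace}, the
terms in $\Lambda$ disappear. We are left with $E^2\le C\e E+C\e^2$, whence
$E\le C\e$.
\end{proof}

\section{Examples and remarks}\label{examples}

\begin{example}[optimality]
As observed in \cite{AM,IV}, the dilation $f=\delta_{1+\e}$ shows that the
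exponents cannot be improved. For \eqref{derivative} this is clear, because
$Jf=(1+\e)I$. For \eqref{pointwise}, let $T$ be any isometry and $T(0)=(w;s)$.
Theorem B with $\e=0$ shows that $T(0;1)=(w;s\pm1)$. The $t$-coordinates of
$f(P)^{-1}\cdot T(P)$ for $P=0$ and $P=(0;1)$ are thus $s$ and
$s\pm1-(1+\e)^2$. They differ by at least $2\e$. By \eqref{lower},
$d(f(P),T(P))\ge\sqrt\e$ at one of these two points.
\end{example}

\begin{remark}[the plane $t=0$ and the $t$-axis]
Let $f(0)=0$. Restricting \eqref{pointwise} to the plane $t=0$ gives
\cite[Theorem B]{AM}, with $\e^{1/2}$ in place of $\e^{1/16}$. Next, for $h>0$,
\eqref{components} with $R=\sqrt{\pi h}$ provides a sign $\kappa(h)=\det A$ such
that
\[
|\zeta(0;\pm h)|\le C\e\sqrt h,\qquad
|\tau(0;\pm h)\mp\kappa(h)h|\le C\e h .
\]
If $C\e<1$, then $\tau(0;h)$ is nonzero and has sign $\kappa(h)$, so $\kappa$ is
constant by continuity. Composing with $(z;t)\mapsto(\overline z;-t)$ if
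necessary, we get $d(f(0;t),(0;t))\le C\sqrt\e\,d_0(0;t)$ for all $t$. This is
\cite[Theorem C]{AM}, with $\e^{1/2}$ in place of $\e^{1/32}$.
\end{remark}

\begin{remark}[quasigeodesics]
Let $\gamma:\R\to\He$ be a $K$-biLipschitz embedding, where $K=1+\e$ and
$0<\e\le1$. Then \cite[Theorem A]{AM} amounts to
\[
1-C\sqrt\e\le\frac{|\Pi\gamma(b)-\Pi\gamma(a)|}{b-a}\le1+\e,\qquad a<b .
\]
The upper bound follows from \eqref{lower}. For the lower one, rescale so that
$a=0$, $b=1$, and put $r=|\Pi\gamma(1)-\Pi\gamma(0)|$. By \eqref{corner} there is
$M$ on the vertical line through $\gamma(0)$ with $d(\gamma(1),M)=r$ and
$d(M,\gamma(0))\le4$. For $\varrho>0$, Lemma \ref{pyth} gives
\[
\frac{\varrho+1}K\le d(\gamma(1),\gamma(-\varrho))
\le r+\sqrt{16+K^2\varrho^2}\le r+K\varrho+\frac8\varrho .
\]
The choice $\varrho=\e^{-1/2}$ yields $r\ge1-11\sqrt\e$.
\end{remark}

\end{document}
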